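\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Contact Structures, Periodic Groups\\and the Fermat Quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Om}[1]{\Omega^{\mathrm{Spin}}_{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\begin{document}
\maketitle

\section{Introduction}
The subject of this note is a theorem of Geiges and Thomas~\cite{GT}: a closed
spin 5-manifold carries a contact structure if its fundamental group has
periodic cohomology and odd order not divisible by~9. Their method comes from
the study of positive scalar curvature \cite{GL,KS}. They reduce the problem to
spin bordism, pass to Sylow subgroups by a transfer argument, and then show that
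the bordism groups of the relevant cyclic groups are generated by lens spaces.

We keep the bordism approach, but in place of lens spaces we use circle bundles
over a single K3 surface, the Fermat quartic. One linear relation between three
such bundles then replaces the computations for cyclic groups. The condition
concerning~9 disappears, and the contact structures come with a symplectic
filling.

\begin{thm}\label{thm:main}
Let $M$ be a closed, connected spin $5$-manifold whose fundamental group is
finite of odd order and has periodic cohomology. Then $M$ carries a contact
structure, which can be chosen to be strongly symplectically fillable.
\end{thm}

The proof treats all cyclic groups at once. It does without the following
ingredients of~\cite{GT}: the Conner--Floyd theorems on orders of lens spaces
and on mod~$p$ characteristic numbers, the Pontrjagin classes of lens spaces,
the lemma on quadratic residues, the induction over prime powers, and the
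transfer in bordism. The reduction to bordism is also more elementary. Handle
cancellation takes the place of Wall's theorem on geometrical connectivity, and
no Chern classes have to be followed through the surgeries.

It is now known that every closed almost contact 5-manifold is contact, by work
of Casals, Pancholi and Presas~\cite{CPP} and of Etnyre~\cite{Et}. Borman,
Eliashberg and Murphy~\cite{BEM} proved the same in all odd dimensions. These
theorems imply the existence statement in Theorem~\ref{thm:main}, though not
the fillability. They rest on the flexibility of overtwisted contact
structures, their proofs are far longer, and we make no use of them.

Several of the ideas below are borrowed. Quotients of Brieskorn manifolds
already serve as starting points for contact surgery in~\cite{GT2}, for the
group~$\Z_2$. Bowden, Crowley and Stipsicz \cite{BCS1,BCS2} combine bordism
with Eliashberg's theorem in great generality, including the case of
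5-manifolds with $c_1=0$, and Theorem~\ref{thm:bordism} is a variant of their
results and of \cite[Theorem~3]{GT}. Its proof adapts a handle argument
familiar from the stable classification of 4-manifolds \cite{Wa,Kr}. What is
particular to this note is the choice of generators and the argument in
Sections 4 and~5. (For other generators in the cyclic case, found by means of
eta invariants, see~\cite{Hs}.)

As in~\cite{GT}, the one substantial input from contact geometry is the surgery
theorem of Eliashberg~\cite{El} and Weinstein~\cite{We}. We use it in the
following form, see \cite[Theorem~13.1]{CE}.

\begin{itemize}
\item[(E)] Let $\alpha$ be a contact form on a closed 5-manifold $N$, and let
$W$ be a cobordism from $N$ to $M$, built on $N\times[0,1]$ with handles of
index at most~3. Suppose that $d(e^t\alpha)$ extends from $N\times[0,1]$ to a
nondegenerate 2-form on~$W$, not necessarily closed. Then there is a 1-form
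$\lambda$ on $W$, equal to $e^t\alpha$ near~$N$, such that $d\lambda$ is
symplectic and the Liouville field of $\lambda$ points outwards along~$M$. In
particular, $\lambda$ restricts to a contact form on~$M$.
\end{itemize}

\section{Periodic groups and spin bordism}
We need three classical facts. For the first two see \cite[VI.9 and
III.9--10]{Br}, for the third \cite{Mi1,Ki}. Homology has integer coefficients
unless others are shown.

\begin{itemize}
\item[(1)] In a finite group with periodic cohomology, the Sylow subgroups of
odd order are cyclic.
\item[(2)] For a finite group $\pi$ and $r>0$, the group $H_r(B\pi)$ is finite,
annihilated by~$|\pi|$, and generated by the images of the groups
$H_r(B\pi_p)$, where $\pi_p$ runs through the Sylow subgroups of~$\pi$.
\item[(3)] For $s=0,\dots,5$ the spin bordism groups $\Om{s}$ are
$\Z,\Z_2,\Z_2,0,\Z,0$. A generator of $\Om{4}$ is the K3 surface
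\[ K=\{z_0^4+z_1^4+z_2^4+z_3^4=0\}\subset\CP^3, \]
which is simply connected and so has a unique spin structure.
\end{itemize}

For a connected CW complex $X$, let $\Om{d}(X)$ be the bordism group of closed
spin $d$-manifolds $V$ with a map $f\colon V\to X$, and let
\[ \mu\colon\Om{d}(X)\longrightarrow H_d(X),\qquad [V,f]\longmapsto f_*[V]. \]
We give $S^1$ the spin structure defined by its invariant framing.

\begin{lem}\label{lem:ss}
{\rm (i)} Let $\pi$ be a finite group of odd order. Then $\Om{5}(B\pi)$ is
finite of odd order, and the kernel of $\mu$ is generated by the classes
\[ t_g=[K\times S^1\longrightarrow S^1\stackrel{g}{\longrightarrow}B\pi],
\qquad g\in\pi. \]

{\rm (ii)} If $x\in\Om{4}(\CP^\infty)$ maps to zero both in $\Om{4}$ and in
$H_4(\CP^\infty)$, then $2x=0$.
\end{lem}

\noindent{\em Proof.}
Let $F_r\subset\Om{d}(X)$ consist of the classes that come from the
$r$-skeleton of~$X$. By the Atiyah--Hirzebruch spectral sequence
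(cf.~\cite[Section~7]{CF}), $F_r/F_{r-1}$ is a subquotient of
$H_r(X;\Om{d-r})$, the group $F_d$ is all of $\Om{d}(X)$, and
$F_{d-1}=\ker\mu$.

(i) By (2) and (3), the groups $H_r(B\pi;\Om{5-r})$ are finite of odd order
for $r=1,5$ and zero otherwise. So $\Om{5}(B\pi)$ is finite of odd order, and
$\ker\mu=F_1$. We may take the 1-skeleton of $B\pi$ to be a wedge of circles.
Since $\Om{5}=0$, the bordism group of this wedge is a sum of copies of
$\Om{5}(S^1)\cong\Om{4}$, where the isomorphism takes the preimage of a regular
value. Each copy is thus generated by the projection $K\times S^1\to S^1$.

(ii) Here $x\in F_3=F_2$, and $F_2/F_0$ has order at most~2. So $2x$ lies
in~$F_0$, on which the map to $\Om{4}$ is injective. \hfill$\Box$

\section{Model manifolds and a bordism theorem}
The Hopf fibration $S^7\to\CP^3$ restricts over $K$ to a principal circle
bundle with total space
\[ E_1=\{z\in S^7\subset\C^4 : z_0^4+z_1^4+z_2^4+z_3^4=0\}. \]
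Let $e\in H^2(K)$ be its Euler class. For $m\geq0$ let $p\colon E_m\to K$ be
its $m$th tensor power, which has Euler class~$me$. Thus $E_0=K\times S^1$, and
$E_m=E_1/\Z_m$ for $m\geq1$. The total space of a principal circle bundle
$p\colon E\to V$ over a spin manifold is always given the spin structure
determined by $TE\cong p^*TV\oplus\R$.

The $E_m$ with $m\geq1$ will be called {\em model manifolds}. They are contact
manifolds of Boothby--Wang type~\cite{BW}. For the next lemma, recall that the
inclusion $\SU(k)\to\SO(2k)$ lifts uniquely to $\Spin(2k)$, so that an
$\SU(k)$-structure on a vector bundle induces a spin structure.

\begin{lem}\label{lem:model}
For $m\geq1$ there is a contact form $\alpha$ on $E_m$ such that
$\xi=\ker\alpha$ is strongly fillable, and such that the symplectic bundle
$(\xi,d\alpha)$ has a reduction to $\SU(2)$ inducing the given spin structure
on $TE_m=\xi\oplus\R R$. Here $R$ is the Reeb field.
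\end{lem}

\noindent{\em Proof.}
The $S^1$-invariant form $\sum_j(x_j\,dy_j-y_j\,dx_j)$ on $E_1$ descends to a
form $\alpha$ on~$E_m$. It is positive on the fibres, and $d\alpha=p^*\omega$,
where $\omega$ is a positive multiple of the Fubini--Study form on~$K$. Hence
$\alpha$ is a contact form, $R$ is positively tangent to the fibres, and
$(\xi,d\alpha)\cong p^*(TK,\omega)$. By the adjunction formula the canonical
bundle of $K$ is trivial, so $(TK,\omega)$ reduces to $\SU(2)$. This reduction
induces the only spin structure that $K$ has.

A strong filling is the disc bundle associated with~$E_m$, with radial
coordinate $r\leq1$ and symplectic form
\[ d\Bigl(\frac{1+r^2}{2}\,\alpha\Bigr)
   =\frac{1+r^2}{2}\,p^*\omega+r\,dr\wedge\alpha . \]
The right-hand side is smooth and nondegenerate along the zero section as well.
\hfill$\Box$

\vspace{2mm}

An element of $\Om{5}(B\pi)$ is a {\em model class} if it is represented by a
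nonempty finite disjoint union of model manifolds, with some map to~$B\pi$.

\begin{thm}[Bordism theorem]\label{thm:bordism}
Let $M$ be a closed, connected spin $5$-manifold, and let $f\colon M\to B\pi$
induce an isomorphism of fundamental groups. If $[M,f]$ is a model class, then
$M$ carries a strongly fillable contact structure.
\end{thm}

\begin{thm}[Generation theorem]\label{thm:generation}
If $\pi$ is finite of odd order and has periodic cohomology, then every element
of $\Om{5}(B\pi)$ is a model class.
\end{thm}

Theorem~\ref{thm:main} follows from these two statements, with $f$ the
classifying map of the universal cover of~$M$. We prove the first one now. The
second occupies Sections 4 and~5.

\vspace{2mm}

\noindent{\em Proof of Theorem~\ref{thm:bordism}.}
Let $W$ be a spin bordism from a union $N$ of model manifolds to~$M$, with a
map $F\colon W\to B\pi$ extending~$f$. Forming connected sums in the interior,
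we make $W$ connected. We first construct a cobordism $W'$ from $N$ to $M$
which has only handles of index at most~3, and over which the spin structure of
$N$ extends.

Build $W$ on $M\times[0,1]$ with handles of index $1,\dots,5$, attached in
order of index (see~\cite{Mi2} for this and for handle cancellation). Let $P$
be the level after the 1-handles and $Q$ the level after the 2-handles. Thus
$Q$ results from $P$ by surgery along disjoint framed circles
$\gamma_1,\dots,\gamma_l$. Each $F|\gamma_j$ is null-homotopic, because
$\gamma_j$ bounds a disc in~$W$. The part $W_0$ of $W$ between $N$ and~$Q$,
when read starting from~$N$, has only handles of index at most~3. We shall get
from $Q$ to $M$ by attaching 2-handles and 3-handles to~$W_0$.

The manifold $P$ consists of $M$ with some discs removed, together with one
tube $S^4\times[0,1]$ for each 1-handle. Choose a circle $c_i\subset P$ that
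runs once through the $i$th tube and through no other. Since $f$ is onto on
fundamental groups, we can insert a detour in the punctured copy of $M$ so that
$F|c_i$ becomes null-homotopic. By general position the $c_i$ are embedded,
disjoint from each other and disjoint from the~$\gamma_j$. Taking the 2-handles
thin, we may therefore regard the $c_i$ as circles in $Q$ too. Attach 2-handles
to $W_0$ along them, choosing in each case that one of the two framings for
which the spin structure extends. The new boundary $Q'$ is a spin manifold. It
results from $P$ by surgery along all the $c_i$ and~$\gamma_j$.

To identify $Q'$, do these surgeries in the other order. Let
\[ U=(M\times[0,1])\cup(\text{1-handles})
   \cup(\text{2-handles along the }c_i), \]
and let $P'$ be its upper boundary. The handles cancel in pairs, so $U$ is a
product and $P'\cong M$. By the choice of the $c_i$, the restriction of $F$ to
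the part below $P$ extends to a map $U\to B\pi$. This map induces an isomorphism
on $\pi_1(M)$, hence also on $\pi_1(P')$, and it agrees with $F$ on
the~$\gamma_j$. It follows that the $\gamma_j$ are contractible in~$P'$.

Homotopic links of circles in a 5-manifold are isotopic, so the $\gamma_j$ are
unknots in disjoint balls of~$P'$. Surgery along such an unknot amounts to a
connected sum with one of the two linear $S^3$-bundles over~$S^2$. The
nontrivial one is not spin, whereas $Q'$ is. Therefore
\[ Q'\cong M\,\#\,l\,(S^2\times S^3). \]
Attaching a 3-handle along $S^2\times\{*\}$ in each of the $l$ summands turns
$Q'$ into~$M$. The spin structure extends over these handles, since
$S^2\times D^3$ is simply connected. This completes the construction of~$W'$.

Now give $N$ the contact form $\alpha$ of Lemma~\ref{lem:model}. Over the
collar $N\times[0,1]$ we have $TW'=\langle\partial_t,R\rangle\oplus\xi$. Regard
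the first summand as a trivial complex line bundle. Together with the
$\SU(2)$-structure on~$\xi$, and after multiplying the metric by~$e^t$, this
defines an $\SU(3)$-structure on the collar with fundamental 2-form
\[ e^t(dt\wedge\alpha+d\alpha)=d(e^t\alpha). \]
Extend the metric over~$W'$, and let $\mathcal{S}\to W'$ be the principal
$\Spin(6)$-bundle of the spin structure. By Lemma~\ref{lem:model} the
$\SU(3)$-structure induces this spin structure on the collar, so it is given
there by a section of $\mathcal{S}/\SU(3)$. The fibre of that bundle is
\[ \Spin(6)/\SU(3)=\SU(4)/\SU(3)=S^7. \]
As $W'$ has dimension~6, the section extends over~$W'$. The fundamental 2-form
of the resulting $\SU(3)$-structure is a nondegenerate extension of
$d(e^t\alpha)$, and (E) yields a contact form on~$M$. Gluing the disc bundles
of Lemma~\ref{lem:model} to $(W',d\lambda)$ along~$N$, by $e^t=(1+r^2)/2$,
gives a strong filling. \hfill$\Box$

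\section{Cyclic groups}
Fix any $n\geq1$ and regard $\Z_n$ as a subgroup of~$S^1$. An element of
$\Om{4}(\CP^\infty)$ is the bordism class $[V,E]$ of a closed spin 4-manifold
$V$ with a principal circle bundle~$E$. The quotient $E/\Z_n$ is again a
principal circle bundle over~$V$, hence a spin manifold, and the covering
$E\to E/\Z_n$ is classified by a map $E/\Z_n\to B\Z_n$. The same construction
applies to bordisms, so it defines a homomorphism
\[ \Phi\colon\Om{4}(\CP^\infty)\longrightarrow\Om{5}(B\Z_n). \]
Put $a_k=\Phi[K,E_k]$. The manifold underlying $a_k$ is $E_k/\Z_n=E_{kn}$, so
$a_k$ is a model class for $k\geq1$. For $k=0$ the covering is the product of
$K$ with the connected $n$-fold covering of the circle, so $a_0=t_u$ for a
generator $u$ of~$\Z_n$.

\begin{prop}\label{prop:cyclic}
{\rm (i)} The class $\mu(a_1)$ is four times a generator of $H_5(B\Z_n)$.

{\rm (ii)} We have $16a_0=18a_1-2a_3$.
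\end{prop}

\noindent{\em Proof.}
(i) The coordinates $z_1,z_2,z_3$ have no common zero on~$E_1$. So there is an
$S^1$-equivariant map
\[ E_1\longrightarrow S^5,\qquad
   z\longmapsto\frac{(z_1,z_2,z_3)}{|(z_1,z_2,z_3)|}. \]
It covers a holomorphic map $K\to\CP^2$ of degree~4, and hence the induced map
of circle bundles $E_1/\Z_n\to S^5/\Z_n$ has degree~4. Followed by the inclusion
of $S^5/\Z_n$ in $S^\infty/\Z_n=B\Z_n$, this is the classifying map that
defines~$a_1$. Since $S^5/\Z_n$ is the 5-skeleton of $B\Z_n$, its fundamental
class maps to a generator of $H_5(B\Z_n)$.

(ii) Consider the element
\[ x=8[K,E_0]-9[K,E_1]+[K,E_3]\in\Om{4}(\CP^\infty). \]
Its image in $\Om{4}$ is $(8-9+1)[K]=0$. Its image in $H_4(\CP^\infty)=\Z$ is
found by evaluating the squares of the Euler classes, and so equals
\[ (8\cdot0^2-9\cdot1^2+3^2)\,\langle e^2,[K]\rangle=0. \]
Thus $2x=0$ by Lemma~\ref{lem:ss}(ii). Now apply~$\Phi$. \hfill$\Box$

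\section{Proof of the generation theorem}
\noindent{\em Proof of Theorem~\ref{thm:generation}.}
Let $C\subset\Om{5}(B\pi)$ be the set of model classes. It is nonempty and
closed under addition. By Lemma~\ref{lem:ss}(i) the ambient group is finite of
odd order. Hence $C$ is a subgroup, and $2y\in C$ implies $y\in C$. For every
homomorphism $j\colon\Z_n\to\pi$, the classes $(Bj)_*a_1$ and $(Bj)_*a_3$ belong
to~$C$.

Let $g\in\pi$ have order~$n$, and define $j$ by $j(u)=g$. Then
$t_g=(Bj)_*a_0$, so $16t_g\in C$ by Proposition~\ref{prop:cyclic}(ii), and
therefore $t_g\in C$. By Lemma~\ref{lem:ss}(i) this shows that
\[ \ker\mu\subset C. \]
Next let $j$ run through the inclusions of the Sylow subgroups, which are
cyclic by~(1). Proposition~\ref{prop:cyclic}(i) and (2) give
\[ 4H_5(B\pi)\subset\mu(C). \]
For any $y\in\Om{5}(B\pi)$ there is thus a class $c\in C$ with
$4y-c\in\ker\mu\subset C$. So $4y\in C$, and hence $y\in C$. \hfill$\Box$

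\vspace{2mm}

This completes the proof of Theorem~\ref{thm:main}.

\vspace{2mm}

\noindent{\em Remark.}
Geiges and Thomas observe that their theorem extends to periodic groups whose
order is twice an odd number. So does Theorem~\ref{thm:main}. The Sylow
subgroups of such a group $\pi$ are still cyclic, and
Proposition~\ref{prop:cyclic} holds for all~$n$, so only Lemma~\ref{lem:ss}(i)
has to be checked. The sign of the regular permutation representation retracts
$\pi$ onto a Sylow subgroup~$\Z_2$. Together with (2), this shows that
$B\Z_2\to B\pi$ induces an isomorphism on homology localized at~2, and hence on
spin bordism localized at~2. Since
$\Om{5}(B\Z_2)\cong\Omega_4^{\mathrm{Pin}^-}=0$, see~\cite{KT}, the finite group
$\Om{5}(B\pi)$ has odd order. The 2-groups $F_3/F_2$ and $F_4/F_3$ therefore
vanish, and $\ker\mu=F_1$ as before.

\begin{thebibliography}{99}
\bibitem{BW} W.\,M. Boothby and H.\,C. Wang, On contact manifolds,
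{\em Ann. of Math.} {\bf 68} (1958), 721--734.
\bibitem{BEM} M.\,S. Borman, Y. Eliashberg and E. Murphy, Existence and
classification of overtwisted contact structures in all dimensions,
{\em Acta Math.} {\bf 215} (2015), 281--361.
\bibitem{BCS1} J. Bowden, D. Crowley and A.\,I. Stipsicz, The topology of Stein
fillable manifolds in high dimensions~I, {\em Proc. London Math. Soc.}
{\bf 109} (2014), 1363--1401.
\bibitem{BCS2} J. Bowden, D. Crowley and A.\,I. Stipsicz, The topology of Stein
fillable manifolds in high dimensions~II (with an appendix by B.\,C. Kellner),
{\em Geom. Topol.} {\bf 19} (2015), 2995--3030.
\bibitem{Br} K.\,S. Brown, {\em Cohomology of Groups}, Graduate Texts in
Math.~87, Springer, 1982.
\bibitem{CPP} R. Casals, D.\,M. Pancholi and F. Presas, Almost contact
5-manifolds are contact, {\em Ann. of Math.} {\bf 182} (2015), 429--490.
\bibitem{CE} K. Cieliebak and Y. Eliashberg, {\em From Stein to Weinstein and
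Back}, Colloquium Publ.~59, Amer. Math. Soc., 2012.
\bibitem{CF} P.\,E. Conner and E.\,E. Floyd, {\em Differentiable Periodic Maps},
Springer, 1964.
\bibitem{El} Y. Eliashberg, Topological characterization of Stein manifolds of
dimension~$>2$, {\em Internat. J. Math.} {\bf 1} (1990), 29--46.
\bibitem{Et} J.\,B. Etnyre, Contact structures on 5-manifolds, arXiv:1210.5208.
\bibitem{GT2} H. Geiges and C.\,B. Thomas, Contact topology and the structure of
5-manifolds with $\pi_1=\Z_2$, {\em Ann. Inst. Fourier} {\bf 48} (1998),
1167--1188.
\bibitem{GT} H. Geiges and C.\,B. Thomas, Contact structures and periodic
fundamental groups, arXiv:math/9810071. All comparisons in the text refer to
this preprint. See also: Contact structures, equivariant spin bordism, and
periodic fundamental groups, {\em Math. Ann.} {\bf 320} (2001), 685--708.
\bibitem{GL} M. Gromov and H.\,B. Lawson, The classification of simply connected
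manifolds of positive scalar curvature, {\em Ann. of Math.} {\bf 111} (1980),
423--434.
\bibitem{Hs} C.-T. Hsieh, Discrete gauge anomalies revisited, arXiv:1808.02881.
\bibitem{Ki} R.\,C. Kirby, {\em The Topology of 4-Manifolds}, Lecture Notes in
Math.~1374, Springer, 1989.
\bibitem{KT} R.\,C. Kirby and L.\,R. Taylor, Pin structures on low-dimensional
manifolds, in: {\em Geometry of Low-Dimensional Manifolds~2}, London Math. Soc.
Lecture Note Ser.~151, Cambridge Univ. Press, 1990, 177--242.
\bibitem{Kr} M. Kreck, Surgery and duality, {\em Ann. of Math.} {\bf 149}
(1999), 707--754.
\bibitem{KS} S. Kwasik and R. Schultz, Positive scalar curvature and periodic
fundamental groups, {\em Comment. Math. Helv.} {\bf 65} (1990), 271--286.
\bibitem{Mi1} J. Milnor, Spin structures on manifolds, {\em Enseign. Math.}
{\bf 9} (1963), 198--203.
\bibitem{Mi2} J. Milnor, {\em Lectures on the $h$-Cobordism Theorem}, Princeton
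Univ. Press, 1965.
\bibitem{Wa} C.\,T.\,C. Wall, On simply-connected 4-manifolds, {\em J. London
Math. Soc.} {\bf 39} (1964), 141--149.
\bibitem{We} A. Weinstein, Contact surgery and symplectic handlebodies,
{\em Hokkaido Math. J.} {\bf 20} (1991), 241--251.
\end{thebibliography}
\end{document}
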